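# A short proof of the rate–distortion–perception theorem with side information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamdi, Wagner and Gündüz determined the trade-off between rate, common randomness and distortion when both terminals have side information and the reconstruction must have the law of the source. We give a short, self-contained proof under the same hypotheses. The encoder and decoder are allowed to give up, with explicit probabilities that keep the output law below the target. Filling in the missing mass then turns every codebook into a perfectly realistic code. One variance bound shows that giving up is rare. The argument also proves their theorems on joint realism and on decoder-only side information.

## 1. The theorem

Let $\mathcal X$ be Polish, let $\mathcal Z$ be finite, and let $(X_i,Z_i)$ be i.i.d. with law $p_{XZ}$. Let $d:\mathcal X^2\to[0,\infty)$ be measurable. Put $d(x^n,y^n)=\frac1n\sum_i d(x_i,y_i)$ and $\nu=p_X^{\otimes n}$. Logarithms are to base 2.

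An $(n,R,R_c)$ *code* uses a seed $J$, uniform on $N=\lfloor2^{nR_c}\rfloor$ values and independent of $(X^n,Z^n)$. The encoder maps $(X^n,Z^n,J)$ to a message $M$ with $\lfloor 2^{nR}\rfloor$ possible values. The decoder maps $(Z^n,J,M)$ to $Y^n\in\mathcal X^n$. Both may use private randomness.

Let $\mathcal A_{\rm near}$ be the set of triples $(R,R_c,\Delta)\in\mathbb R_{\ge0}^3$ for which some sequence of codes satisfies
$$\limsup_n\mathbb E\,d(X^n,Y^n)\le\Delta,\qquad \|\mathrm{Law}(Y^n)-\nu\|_{TV}\to0 .$$
Let $\mathcal A_{\rm perf}$ be the subset for which one can have $Y^n\sim\nu$ for all large $n$ (*perfect realism*).

Let $\mathcal S$ be the set of nonnegative triples for which there is a tuple $(X,Z,V,Y)$ with $V$ finite-valued, $(X,Z)\sim p_{XZ}$, $Y\sim p_X$, the Markov chain $X-(Z,V)-Y$, and
$$R\ge I(X;V|Z),\qquad R+R_c\ge I(Y;V|Z)-H(Z|Y),\qquad \Delta\ge\mathbb E\,d(X,Y).\tag{1}$$

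Finally, put
$$\omega(\delta)=\sup\{\mathbb E[d(X,Y)\mathbf 1_F]:\ X\sim p_X,\ Y\sim p_X,\ \Pr(F)\le\delta\},$$
where the supremum is over joint laws of $(X,Y,\mathbf 1_F)$. The function $\omega$ is nondecreasing. It is concave, because such laws can be mixed. The *uniform integrability* hypothesis of [1] says that $\omega(\delta)\to0$ as $\delta\to0$.

**Theorem 1** (Hamdi–Wagner–Gündüz [1, Theorem 8]). *Under uniform integrability,*
$$\overline{\mathcal A_{\rm perf}}=\overline{\mathcal A_{\rm near}}=\overline{\mathcal S}.$$

It suffices to prove $\mathcal S\subseteq\overline{\mathcal A_{\rm perf}}$ and $\mathcal A_{\rm near}\subseteq\overline{\mathcal S}$. Sections 3–5 do this using only elementary probability, the weak law of large numbers and the textbook rules for mutual information [12, Ch. 7].

## 2. Earlier proofs and what is new

Without side information, the theorem is due to Saldi, Linder and Yüksel [2] for finite alphabets and for squared error, and to Wagner [3] under uniform integrability. The only proof of Theorem 1 that I know is in [1, Section IV and Appendices A–C]. It follows Cuff [4] and has four stages:

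1. Invoke a soft covering theorem, for the whole codebook and for each seed's sub-codebook.
2. Select a codebook that meets three conditions at once.
3. Reverse an ideal joint law to obtain an encoder, and compare the real and ideal laws in total variation.
4. Correct the decoder using conditional densities, and couple the corrected law to the ideal one to bound the distortion.

Recent work on successive refinement [5] keeps this pattern, and [6] treats a variant with secrecy by binning. The closest construction to ours is that of Zou, Hussein and Chen [7], for spherical sources with squared error and no side information. They obtain exact marginals from one maximal coupling for each seed and another at the output.

**What is new** is the proof, and specifically the code in Section 4. One extra message, meaning "give up", lets us write the law of the code on success exactly, as the ideal law times two factors in $[0,1]$. This is identity (3). Realism and the distortion bound are both read off from it, for every codebook. As a result:

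- Stage 2 becomes the average of a single number.
- Stages 3 and 4 become identity (3) and the short Lemma 1. There is no reversed kernel, no comparison of real and ideal laws, and no coupling lemma.
- The seed is treated as part of the side information, so both rate conditions come from the same estimate on the same codebook.

Several ingredients are borrowed. Lemma 2 is the classical second-moment calculation behind soft covering [4, 8], and is proved here in full. Scaling down rows and columns and then restoring the missing mass is how Altschuler, Weed and Rigollet [9] round a transport plan. Residual measures are used for exact simulation in [10]. The converse follows [1, 3].

## 3. Decoders that may give up

Allow the decoder to give up instead of producing an output, and call the complementary event *success*. The *law on success* of a variable $A$ is the sub-probability measure $\Pr(\text{success},\,A\in\cdot)$.

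**Lemma 1.** *Suppose the decoder gives up with probability $\delta$. Let $Q'$ and $\mu$ be the laws on success of $(X^n,Y^n)$ and of $Y^n$. If $\mu\le\nu$, then the same encoder has an ordinary decoder with*
$$Y^n\sim\nu,\qquad \mathbb E\,d(X^n,Y^n)\le\int d\,\mathrm dQ'+\omega(\delta).$$

*Proof.* The measure $\nu-\mu$ is nonnegative and has mass $\delta$. If $\delta>0$, then instead of giving up, output a fresh sample from $(\nu-\mu)/\delta$. The output law is $\mu+(\nu-\mu)=\nu$. Every $X_i$ and $Y_i$ now has law $p_X$, so the give-up event contributes at most $\omega(\delta)$ to each $\mathbb E\,d(X_i,Y_i)$. ∎

## 4. Achievability

Fix $(X,Z,V,Y)$ as in the definition of $\mathcal S$. Let $P$ be the joint law of $n$ independent copies of it and an independent seed $J$. Put
$$K=(Z^n,J),\qquad S=(X^n,K).$$
Thus $K$ is what both terminals know and $S$ is what the encoder knows. Under $P$ we have $S-(K,V^n)-Y^n$ and $Y^n\sim\nu$. The pair $(K,V^n)$ takes finitely many values $(k,v)$, and we ignore those of probability zero.

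Let $T$ stand for either $S$ or $Y^n$, abbreviating $Y^n$ to $Y$ in subscripts. Define
$$g_T(k,v,t)=\frac{P(k,v\mid T=t)}{P(v\mid k)} .$$
Bayes' rule gives
$$g_T(k,v,t)\,P_T(\mathrm dt)=P(k)\,P(\mathrm dt\mid k,v).\tag{2}$$

### Step 1. Every codebook gives a perfectly realistic code

A *codebook* $c$ lists, for each $k$, words $c_{k,1},\dots,c_{k,L}$ in the support of $P(v\mid k)$. Define
$$Q_c(\mathrm ds,\mathrm dy)=\frac1L\sum_{k,m}P(k)\,P(\mathrm ds\mid k,c_{k,m})\,P(\mathrm dy\mid k,c_{k,m}),$$
$$W_T(t)=\frac1L\sum_{k,m}g_T(k,c_{k,m},t),\qquad a_T=\frac1{\max(1,W_T)} .$$
By (2), the probability measure $Q_c$ has marginals $W_SP_S$ and $W_Y\nu$.

The code has messages $0,1,\dots,L$.

- **Encoder.** Given $s=(x^n,k)$, send $m\ge1$ with probability $a_S(s)\,g_S(k,c_{k,m},s)/L$. These probabilities sum to at most $a_S(s)W_S(s)\le1$. With the remaining probability, send $0$.
- **Decoder.** On message $0$, give up. On message $m\ge1$, draw $y$ from $P(\mathrm dy\mid k,c_{k,m})$. Output it with probability $a_Y(y)$, and otherwise give up.

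By (2), the law on success of $(S,Y^n)$ is exactly
$$Q'_c(\mathrm ds,\mathrm dy)=a_S(s)\,a_Y(y)\,Q_c(\mathrm ds,\mathrm dy).\tag{3}$$
Hence $Q'_c\le Q_c$, and the output law on success is at most $a_YW_Y\nu\le\nu$.

We have $1-a_Sa_Y\le(1-a_S)+(1-a_Y)$ and $(1-a_T)W_T=(W_T-1)^+$. So the decoder gives up with probability at most $\delta_S(c)+\delta_Y(c)$, where
$$\delta_T(c)=\int(W_T-1)^+\,\mathrm dP_T .$$
Lemma 1 now gives a code with $Y^n\sim\nu$ and distortion at most
$$\int d\,\mathrm dQ_c+\omega\big(\delta_S(c)+\delta_Y(c)\big).\tag{4}$$

### Step 2. Average over codebooks

Draw the words independently, with $c_{k,m}\sim P(v\mid k)$. By the Markov chain, $\mathbb E_c\,Q_c=P_{S,Y^n}$. So the first term of (4) has mean $\mathbb E\,d(X,Y)$.

**Lemma 2.** *For every $\eta>0$,*
$$\mathbb E_c\,\delta_T(c)\le\sqrt\eta+P\big(g_T(K,V^n,T)>\eta L\big).$$

*Proof.* Fix $t$. Then $W_T(t)$ is the sum of the independent nonnegative variables $\xi_{k,m}=g_T(k,c_{k,m},t)/L$. For any function $\varphi\ge0$, the definition of $g_T$ gives
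$$\sum_{k,m}\mathbb E_c\big[\xi_{k,m}\,\varphi(k,c_{k,m})\big]=\mathbb E_P\big[\varphi(K,V^n)\mid T=t\big].\tag{5}$$
In particular, $\sum\mathbb E_c\,\xi_{k,m}=1$.

Write $W_T(t)=W'+W''$, where $W'=\sum\xi_{k,m}\mathbf 1\{\xi_{k,m}\le\eta\}$. Then $W'$ has mean at most $1$ and variance at most $\eta\sum\mathbb E_c\,\xi_{k,m}=\eta$. Therefore
$$\mathbb E_c(W_T(t)-1)^+\le\mathbb E_c|W'-\mathbb E_cW'|+\mathbb E_cW''\le\sqrt\eta+\mathbb E_cW''.$$
By (5), $\mathbb E_cW''=P(g_T(K,V^n,t)>\eta L\mid T=t)$. Integrate over $t$. ∎

Average (4) over $c$, using that $\omega$ is concave and nondecreasing. For every $n$, $L$ and $\eta$, we obtain a perfectly realistic code with $L+1$ messages and distortion at most
$$\mathbb E\,d(X,Y)+\omega\Big(2\sqrt\eta+P(g_S>\eta L)+P(g_Y>\eta L)\Big).\tag{6}$$

### Step 3. The rates

Let $p$ denote single-letter conditional probabilities. Under $P$,
$$\log g_S=\sum_{i=1}^n\log\frac{p(V_i\mid X_i,Z_i)}{p(V_i\mid Z_i)},\qquad \log(Ng_Y)=\sum_{i=1}^n\log\frac{p(Z_i,V_i\mid Y_i)}{p(V_i\mid Z_i)} .$$
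In each sum the terms are i.i.d., and they are integrable because $Z$ and $V$ are finite-valued. By (1), their means are respectively
$$I(X;V|Z)\le R,\qquad H(V|Z)-H(Z,V|Y)=I(Y;V|Z)-H(Z|Y)\le R+R_c .$$

Fix $\varepsilon>0$. Take $L=\lfloor2^{n(R+2\varepsilon)}\rfloor-1$ and $\eta=2^{-n\varepsilon}$. Then $\frac1n\log(\eta L)\to R+\varepsilon$ and $\frac1n\log(\eta LN)\to R+R_c+\varepsilon$. By the weak law of large numbers, the argument of $\omega$ in (6) tends to $0$. Thus $(R+2\varepsilon,R_c,\Delta)\in\mathcal A_{\rm perf}$, and $\mathcal S\subseteq\overline{\mathcal A_{\rm perf}}$.

## 5. Converse

Let $(R,R_c,\Delta)\in\mathcal A_{\rm near}$ and $\varepsilon>0$.

**Making the code perfect.** Let $\mu$ be the output law of the $n$th code, and let $\mu\wedge\nu$ be the minimum of the two measures. Let the decoder keep its output $y$ with probability $\frac{\mathrm d(\mu\wedge\nu)}{\mathrm d\mu}(y)$ and give up otherwise. The output law on success is $\mu\wedge\nu\le\nu$, and the probability of giving up is $\|\mu-\nu\|_{TV}\to0$. For large $n$, Lemma 1 therefore gives an $(n,R,R_c)$ code with $Y^n\sim\nu$ and distortion at most $\Delta+\varepsilon$.

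**Passing to one letter.** For this code put $U=(Z^n,J,M)$. Let $\tau$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Set
$$(X,Z,Y)=(X_\tau,Z_\tau,Y_\tau),\qquad V=(\tau,U).$$
Then $V$ is finite-valued and determines $Z$. The chain $X^n-U-Y^n$ gives $X-(Z,V)-Y$. Also $(X,Z)\sim p_{XZ}$, $Y\sim p_X$ and $\mathbb E\,d(X,Y)\le\Delta+\varepsilon$.

Let $A_i$ be either $(X_i,Z_i)$ or $Y_i$. In both cases the $A_i$ are i.i.d., so
$$nI(A_\tau;V)=\sum_iI(A_i;U)\le\sum_iI(A_i;U,A^{i-1})=I(A^n;U).$$
Since $V$ determines $Z$, and $J$ is independent of $(X^n,Z^n)$, the two cases give
$$I(X;V|Z)+H(Z)=I(X,Z;V)\le\tfrac1nI(X^n,Z^n;U)\le H(Z)+R,$$
$$I(Y;V|Z)+I(Y;Z)=I(Y;V)\le\tfrac1nH(U)\le H(Z)+R_c+R .$$
Subtracting $H(Z)$ yields the rate conditions in (1). Hence $(R,R_c,\Delta+\varepsilon)\in\mathcal S$. This completes the proof of Theorem 1. ∎

## 6. The companion theorems

This section is not needed for Theorem 1. It proves the other three results in Table I of [1], together with the equivalence of perfect and near-perfect realism.

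Call the constraint used so far *marginal realism*. *Joint realism* asks instead that $(Y^n,Z^n)$ have law $p_{XZ}^{\otimes n}$, exactly or asymptotically in total variation.

**Theorem 2** ([1, Theorems 7, 17, 14 and 18]). *Let $\mathcal Z$ be Polish and assume uniform integrability.*

*(a) Perfect and near-perfect realism have the same achievable set. This holds for marginal and joint realism, whether or not the encoder sees $Z^n$, and also with an unrestricted seed.*

*(b) Suppose $\mathcal Z$ is finite and both terminals see $Z^n$. Then Theorem 1 holds for joint realism, with $Y\sim p_X$ replaced by $(Y,Z)\sim p_{XZ}$ and the second inequality of (1) replaced by $R+R_c\ge I(Y;V|Z)$.*

*(c) Suppose only the decoder sees $Z^n$. Consider tuples with $(X,Z)\sim p_{XZ}$, $V$ Polish-valued, $Z-X-V$, $X-(Z,V)-Y$ and $I(Z;V)<\infty$. For marginal realism put $B=Y$ and require $B\sim p_X$. For joint realism put $B=(Y,Z)$ and require $B\sim p_{XZ}$. Let $\mathcal S'$ be the set of nonnegative triples that satisfy, for some such tuple,*
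$$R\ge I(X;V)-I(Z;V),\quad R+R_c\ge I(B;V)-I(Z;V),\quad \Delta\ge\mathbb E\,d(X,Y).\tag{7}$$
*Then the closure of the achievable set contains $\overline{\mathcal S'}$, with equality for joint realism.*

### Proof of (a)

Lemma 1 also holds when $\nu=p_{XZ}^{\otimes n}$ and $\mu$ is the law on success of $(Y^n,Z^n)$. Indeed, the $Z^n$-marginal of $\nu-\mu$ is $\Pr(\text{give up},\,Z^n\in\cdot)$. Instead of giving up, draw $Y^n$ from its conditional law given $Z^n$ under $(\nu-\mu)/\delta$. This adds exactly $\nu-\mu$.

Now apply the "making the code perfect" step of Section 5. It changes only the decoder and assumes nothing about the encoder or the seed.

### Achievability in (b)

Repeat Section 4 with $T=(Y^n,Z^n)$ in place of $T=Y^n$. The decoder can evaluate $a_T$ because it knows $Z^n$. The terms of $\log(Ng_T)$ are now $\log\frac{p(V_i|Y_i,Z_i)}{p(V_i|Z_i)}$, with mean $I(Y;V|Z)$.

### Achievability in (c)

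We add Wyner–Ziv binning, in the form used in [1, 11]. Take $K=J$, $S=(X^n,J)$ and $T\in\{S,B^n\}$, and let $\nu$ be the target law of $B^n$. Replace the index $m$ by a pair $(m,\ell)$, with $1\le m\le L$ and $1\le\ell\le L'$, where
$$L=\lfloor2^{n(R+3\varepsilon)}\rfloor-1,\qquad L'=\lceil2^{n(I(Z;V)-\varepsilon)}\rceil .$$
Draw the words $c_{j,m,\ell}$ independently from $p_V^{\otimes n}$. Let $Q_c$ be the law under which $(j,m,\ell)$ is uniform and $(X^n,Z^n,Y^n)$ is drawn from $P(\cdot\mid V^n=c_{j,m,\ell})$.

*The estimate.* By (7), $I(X;V)$ and $I(B;V)$ are finite, as is $I(Z;V)$. So the corresponding information densities $\imath$ exist and are integrable. Define $g_T$ as the density in (2). Under $P$,
$$\log g_S=\sum_i\imath(X_i;V_i),\qquad \log(Ng_B)=\sum_i\imath(B_i;V_i).$$
Identity (5) follows from (2) for almost every $t$, so Lemma 2 applies with $LL'$ in place of $L$. Taking $\eta=2^{-n\varepsilon}$ and using (7), we get $\mathbb E_c(\delta_S+\delta_B)\to0$.

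*The code.* The encoder chooses $(m,\ell)$ or $0$ as in Step 1, but does not send $\ell$. On message $0$ the decoder gives up. Otherwise it lets $\hat\ell$ be the first index whose word $v=c_{j,m,\hat\ell}$ satisfies
$$\sum_i\imath(Z_i;v_i)>n\big(I(Z;V)-\varepsilon/2\big),$$
taking $\hat\ell=1$ if there is none. It then draws a candidate $Y^n$ from $P(\mathrm dy\mid Z^n,V^n=c_{j,m,\hat\ell})$.

*Wrong guesses.* Put $e(c)=Q_c(\hat\ell\ne\ell)$ and average over $c$. The true word passes the test with probability tending to $1$. Every other word is independent of $Z^n$, so by Markov's inequality it passes with probability at most $2^{-n(I(Z;V)-\varepsilon/2)}$. Hence $\mathbb E_c\,e(c)\le o(1)+2^{-n\varepsilon/2}\to0$.

*Realism and distortion.* Message $0$ has probability $\delta_S(c)$. On the complementary event, (2) and $Z-X-V$ show that $(j,m,\ell,X^n,Z^n)$ has law $a_SQ_c\le Q_c$. So a wrong guess has probability at most $e(c)$. On the event of a correct guess, $X-(Z,V)-Y$ shows that the law of $(X^n,Z^n,Y^n)$ is at most $Q_c$.

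The law $\mu$ of the candidate $B^n$ is therefore at most $W_B\nu$ plus a measure of mass at most $e(c)$. Keep the candidate with probability $\mathrm d(\mu\wedge\nu)/\mathrm d\mu$. This discards mass at most $\delta_B(c)+e(c)$. Fill in the missing mass as in Lemma 1 or (a), which makes the code perfectly realistic.

Apply the definition of $\omega$ to the event that the decoder gave up or guessed wrongly. The distortion is at most
$$\int d\,\mathrm dQ_c+\omega\big(\delta_S(c)+\delta_B(c)+2e(c)\big).$$
The mean of this over $c$ is at most $\Delta+o(1)$, so $(R+3\varepsilon,R_c,\Delta)$ is achievable.

### The converses for joint realism

By the chain rule and $Z-X-V$, the rate bounds in (7) equal $I(X;V|Z)$ and $I(Y;V|Z)$, as in (b). By (a), take a code with perfect joint realism and distortion at most $\Delta+\varepsilon$. Define $(X,Z,Y)$ as in Section 5, and let
$$V=\big(\tau,J,M,(Z_i)_{i\ne\tau}\big).$$
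The pair $(Z,V)$ is equivalent to $(\tau,U)$, so $X-(Z,V)-Y$ holds.

For $A_i=X_i$ or $A_i=Y_i$, the pairs $(A_i,Z_i)$ are i.i.d. Hence
$$nI(A_\tau;V\mid Z)=\sum_iI(A_i;J,M\mid Z^n)\le I(A^n;J,M\mid Z^n).$$
The right side is at most $nR$ for $A_i=X_i$, and at most $n(R+R_c)$ for $A_i=Y_i$. In case (b), $V$ is finite-valued and we are done.

In case (c), $Z$ is independent of $(\tau,(Z_i)_{i\ne\tau})$, so $I(Z;V)\le H(J,M)<\infty$. The encoder does not see $Z^n$, so the law of $Z_i$ given $(X^n,J,M,(Z_{i'})_{i'\ne i})$ is $p(\cdot\mid X_i)$. This gives $Z-X-V$, and so $(R,R_c,\Delta+\varepsilon)\in\mathcal S'$. ∎
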